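\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}[observation]{Definition}
\newtheorem{theorem}[observation]{Theorem}
\newtheorem{corollary}[observation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Causal Model of Discrete Linear Evolution for Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irregular discrete linear system, such as a free field on a lattice of varying size, has constraints as well as free parameters. Its known general quantizations are either unitary but dependent on the whole time interval, or local in time but in need of renormalized probabilities. We construct an evolution which conserves probability, never refers to later time-steps, and reproduces the reduced unitary evolution on all intervals simultaneously. It is exact on the Weyl algebra and is a limit of Gaussian channels given by a path integral with the original action. For $q$ configuration variables, it remembers $q^2-1$ real parameters of the past. We prove that this number is optimal and that no exact rule can depend on only a bounded number of latest steps. We also find the limit of the regularized non-unitary path integral, including the exponent of its norm. The model is illustrated by a scalar field on a lattice which expands and collapses.
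\end{abstract}

\tableofcontents

\section{Introduction}

When spacetime is replaced by a lattice, consecutive time-slices need not carry the same number of variables. The classical theory of such systems is the discrete canonical formalism of B.~Dittrich and P.~A.~H\"ohn \cite{DH}. In it, a time-step may accept only data which satisfy certain \emph{pre-constraints}. It may also produce free parameters, accompanied by \emph{post-constraints}. A late pre-constraint can fix an early free parameter, or restrict the initial data themselves. The set of propagating degrees of freedom therefore depends on where one decides to stop, and this makes quantization difficult even for quadratic actions.

Growing lattices were quantized in \cite{FJ}, and it was shown in \cite{CS} that their path integral gives isometries. The general case was treated by H\"ohn \cite{H1,H2}, who obtains a unitary map between physical Hilbert spaces attached to a chosen interval. J.~K\'aninsk\'y \cite{K2} gave two models for linear systems. His unitary model shares the dependence on the interval, which he regards as a breach of causality that unitary evolution appears unable to avoid. His non-unitary model uses one fixed map per time-step and has an almost standard path integral. However, it needs a regulator $\eps$ and a state-dependent renormalization of probabilities, and the limit $\eps\to0$ across several steps is left open. We take that work as our starting point.

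In this paper we show that the advantages of the two models can be combined. We obtain three results, valid for arbitrary quadratic actions in $q$ variables.
\begin{enumerate}
\item There is a probability-conserving evolution in which each step is determined by the actions of that step and the earlier ones, and which agrees with the unitary model on \emph{every} interval (Theorem~\ref{main}). All it retains of the past is a flag of isotropic subspaces, a point of a manifold of dimension $q^2-1$.
\item This amount of memory is necessary. The bound holds for arbitrary channels on the Weyl algebra, Gaussian or not (Theorem~\ref{memory} and Corollary~\ref{dimension}).
\item The non-unitary model of \cite{K2} is a single post-selected branch of our evolution. We prove that its renormalized state converges as $\eps\to0$, identify the limit, and compute the order of its norm (Theorem~\ref{limit}).
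\end{enumerate}

Several ideas are borrowed. Replacing a projection by a measurement and a correction is the mechanism of teleportation \cite{BK} and of deterministic measurement-based computation \cite{BKMP,BM}. Dynamical codes apply it to an evolving stabilizer group \cite{HH,FG}, and stabilizer channels are described by linear relations in \cite{BC}. For one fixed initial slice, our construction is a continuous-variable version of these methods. To our knowledge, the simultaneous treatment of all intervals and the sharp memory bound are new. The flag is a symplectic analogue of the right filtration of zigzag persistence \cite{CdS}. Constraints are imposed on states as in \cite{GH}.

Sections 2 and 3 fix the classical and quantum framework. The model is built in section 4, and its memory is shown to be optimal in section 5. Section 6 treats the non-unitary model, and section 7 contains a lattice example.

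\section{Discrete Linear Evolution}

We recall the classical setting of \cite{DH,K1,K2}. Every time-slice has phase space $\Ps=\R^{2q}$ with points $y=(x,p)$ and symplectic form $\omega(y,\tilde y)=x\cdot\tilde p-p\cdot\tilde x$. Slices with fewer variables are padded with virtual ones. The symplectic complement of a subspace $F$ is denoted by $F^\omega$. The subspace is \emph{isotropic} if $F\subset F^\omega$ and \emph{Lagrangian} if $F=F^\omega$.

\subsection{The One-Step Evolution}

Step $n$ leads from slice $n-1$ to slice $n$. Omitting the index, we write its action as
\begin{equation}
S(x,x')=-\tfrac12x^TLx-x^TRx'+\tfrac12x'^T\bar Rx',
\end{equation}
where $L,\bar R$ are symmetric and $R$ is arbitrary. The Hamiltonian evolution is the linear relation $\Hr$ formed by the pairs $(y,y')$ with
\begin{equation}\label{eom}
p=Lx+Rx',\qquad p'=-R^Tx+\bar Rx'.
\end{equation}
Let $r=\operatorname{rank}R$ and $s=q-r$. The step is \emph{regular} if $s=0$. Fix a singular value decomposition $R=U_1\Sigma V_1^T$, where $(U_1\ U_2)$ and $(V_1\ V_2)$ are orthogonal and $\Sigma$ is a positive diagonal $r\times r$ matrix. The \emph{adapted coordinates} of \cite{K1} are the canonical pairs
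\begin{equation}\label{adapted}
\begin{aligned}
a&=U_1^T(p-Lx), & b&=-U_1^Tx,\\
\iota&=U_2^T(p-Lx), & \kappa&=-U_2^Tx,\\
a'&=\Sigma V_1^Tx', & b'&=\Sigma^{-1}V_1^T(p'-\bar Rx'),\\
\lambda&=V_2^Tx', & \mu&=V_2^T(p'-\bar Rx').
\end{aligned}
\end{equation}
Put $w=(a,b)$, $w'=(a',b')$, and write $y=(w,\iota,\kappa)$, $y'=(w',\lambda,\mu)$. Then \eqref{eom} is equivalent to
\begin{equation}\label{normal}
w'=w,\qquad \iota=0,\qquad \mu=0 .
\end{equation}
Here $\iota=0$ is the pre-constraint and $\mu=0$ the post-constraint. The coordinates $\kappa$ are forgotten, and $\lambda$ are the free parameters. We denote by $K=\{(0,0,\kappa)\}$ and $N=\{(0,\lambda,0)\}$ the corresponding isotropic subspaces of the initial and final phase space. For a subspace $F$, let $\Hr(F)$ be the set of points to which points of $F$ can evolve.

\begin{observation}\label{image}
It holds $\Hr(F)^\omega=\Hr(F^\omega)$. If $F\subset F'$, then $\dim\Hr(F')-\dim\Hr(F)\le\dim F'-\dim F$.
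\end{observation}
\begin{proof}
By \eqref{normal}, $\Hr(F)=\bar F\oplus N$, where $\bar F$ is the image of $F\cap K^\omega$ in the $w$-space $K^\omega/K$. This gives the inequality. The first claim follows from
\[
(F\cap K^\omega+K)^\omega=(F^\omega+K)\cap K^\omega=F^\omega\cap K^\omega+K. \qedhere
\]
\end{proof}

\subsection{Global Solutions}

A \emph{solution} on the interval $[m,n]$ is a sequence $y_m,\dots,y_n$ with $(y_{j-1},y_j)\in\Hr_j$ for $m<j\le n$. The endpoints $(y_m,y_n)$ of solutions form a relation $\Hr_{nm}$, which is the identity for $m=n$. We define
\begin{equation}
N_{nm}=\{y_n \mid (0,y_n)\in\Hr_{nm}\},\qquad K_{nm}=\{y_m \mid (y_m,0)\in\Hr_{nm}\}.
\end{equation}
By Observation~\ref{image} and its time reverse, the range of $\Hr_{nm}$ is $N_{nm}^\omega$ and its domain is $K_{nm}^\omega$. These are the post- and pre-constraint surfaces of the interval, and both $N_{nm}$ and $K_{nm}$ are isotropic. Since $\omega$ is conserved along solutions, $\Hr_{nm}$ induces a symplectic isomorphism
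\begin{equation}\label{reduced}
K_{nm}^\omega/K_{nm}\longrightarrow N_{nm}^\omega/N_{nm}.
\end{equation}
The unitary model of \cite{K2} on $[m,n]$ is the canonical quantization of \eqref{reduced}.

\section{Quantization: States and Channels}

\subsection{The Weyl Algebra}

Let $\A$ be the $C^*$-algebra generated by the operators $W(y)=e^{i(p\cdot\hat x-x\cdot\hat p)}$ on $L^2(\R^q)$. They satisfy
\begin{equation}
W(y)W(z)=e^{-i\omega(y,z)/2}\,W(y+z).
\end{equation}
We use a standard fact \cite{Petz}. The states $\rho$ of $\A$ correspond, through $\chi(y)=\rho(W(y))$, to the functions with $\chi(0)=1$ for which the kernel $\chi(z-y)e^{i\omega(y,z)/2}$ is positive semidefinite. No continuity is required, so ideal states with sharp constraints are included.

We say that $\rho$ \emph{obeys} an isotropic subspace $I$ if $\rho(W(k))=1$ for all $k\in I$. This is the quantum form of the constraint $y\in I^\omega$ \cite{GH}.

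\begin{observation}\label{dirac}
If $\rho$ obeys $I$, then $\chi$ vanishes outside $I^\omega$ and descends to $I^\omega/I$. This gives a bijection between the states obeying $I$ and the states of the Weyl algebra of $I^\omega/I$.
\end{observation}
\begin{proof}
The GNS vector of $\rho$ is fixed by $W(k)$ for $k\in I$. Conjugating $W(y)$ by $W(k)$ gives $\chi(y)=e^{-i\omega(k,y)}\chi(y)$. Multiplying by $W(k)$ gives $\chi(y+k)=\chi(y)$ for $y\in I^\omega$. Conversely, pull a characteristic function back from $I^\omega/I$ and extend it by zero. Its kernel is block diagonal over the cosets of $I^\omega$. Up to conjugation by diagonal phases, each block is the kernel on $I^\omega$, so it is positive semidefinite.
\end{proof}

In particular, the indicator function of $I$ defines a state obeying $I$. We call it $\rho_I$.

\subsection{Causal Rules}

A \emph{channel} is a unital completely positive map $\Phi:\A\to\A$. It takes observables of a later slice to observables of an earlier one, and evolves states forward by $\rho\mapsto\rho\circ\Phi$. Unitality is the conservation of probability.

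\begin{definition}
A channel $\Phi$ \emph{realizes} $\Hr_{nm}$ if
\begin{equation}\label{realize}
\rho\big(\Phi(W(y_n))\big)=\rho\big(W(y_m)\big)
\end{equation}
for all $(y_m,y_n)\in\Hr_{nm}$ and all states $\rho$ obeying $K_{nm}$.
\end{definition}

Setting $y_m=0$ shows that $\rho\circ\Phi$ obeys $N_{nm}$. By Observation~\ref{dirac}, such a channel therefore maps the states obeying $K_{nm}$ bijectively onto the states obeying $N_{nm}$, through the isomorphism \eqref{reduced}. So \eqref{realize} says precisely that $\Phi$ agrees with the unitary model wherever the latter is defined.

\begin{definition}
A \emph{causal rule} assigns a channel $\Phi_n$ to every \emph{history} of actions $(S_1,\dots,S_n)$, in such a way that
\begin{equation}
\Phi_{nm}=\Phi_{m+1}\circ\dots\circ\Phi_n
\end{equation}
realizes $\Hr_{nm}$ for all $m<n$.
\end{definition}

Under a causal rule, no prediction at slice $n$ depends on later steps.

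\section{A Causal Evolution Model}

\subsection{The One-Step Evolution Scheme}

Our plan is to measure the pre-constraint $\iota$, accept any outcome, and compensate for it by a displacement of the propagating variables $w$.

The coordinates \eqref{adapted} are implemented by unitary maps $T,T'$ from $L^2(\R^q)$ to $L^2(\R^r)\otimes L^2(\R^s)$, given by
\begin{equation}
\begin{aligned}
(T\varphi)(a,\iota)&=(2\pi)^{-q/2}\int e^{-\frac i2x^TLx-ix^T(U_1a+U_2\iota)}\varphi(x)\,dx,\\
(T'^{-1}\psi)(x')&=(\det\Sigma)^{1/2}\,e^{\frac i2x'^T\bar Rx'}\,\psi(\Sigma V_1^Tx',V_2^Tx').
\end{aligned}
\end{equation}
They carry $W(y)$ to $W(w)\otimes W(\iota,\kappa)$ and $W(y')$ to $W(w')\otimes W(\lambda,\mu)$, respectively. As in \cite{K2}, the free parameters receive the normalized wavefunction
\begin{equation}
\ell(\lambda)=(\eps/\pi)^{s/4}e^{-\eps|\lambda|^2/2}.
\end{equation}
Let $\Gamma$ be an $s\times2r$ matrix, to be chosen later. Define $d(\iota)\in\R^{2r}$ by $\omega(d(\iota),w)=\iota\cdot\Gamma w$ for all $w$, and put
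\begin{equation}\label{kraus}
\U_\iota\varphi=T'^{-1}\Big[W(d(\iota))\,(T\varphi)(\cdot,\iota)\otimes\ell\Big].
\end{equation}
Clearly $\int\|\U_\iota\varphi\|^2d\iota=\|\varphi\|^2$. Thus $\varphi\mapsto(\U_\iota\varphi)_\iota$ is an isometry, and
\begin{equation}
\Phi^\eps(A)=\int\U_\iota^*A\,\U_\iota\,d\iota
\end{equation}
is a normal unital completely positive map on the bounded operators of $L^2(\R^q)$.

We have $W(d(\iota))^*W(w)W(d(\iota))=e^{i\iota\cdot\Gamma w}W(w)$, and multiplication by $e^{i\iota\cdot\kappa}$ is the operator $W(0,\kappa)$. Evaluating the Gaussian expectation $\langle\ell,W(\lambda,\mu)\ell\rangle$, we obtain
\begin{equation}\label{onestep}
\Phi^\eps\big(W(w,\lambda,\mu)\big)=W(w,0,\Gamma w)\,\exp\Big(-\frac{\eps|\lambda|^2}{4}-\frac{|\mu|^2}{4\eps}\Big).
\end{equation}
Here the left argument is written in the final adapted coordinates and the right one in the initial coordinates.

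Hence $\Phi^\eps$ preserves $\A$. As $\eps\to0$ it converges in norm on each $W(y')$, and therefore on all of $\A$, because the maps are contractions. The limit is the channel
\begin{equation}\label{exact}
\Phi\big(W(w,\lambda,\mu)\big)=\begin{cases}W(w,0,\Gamma w)&\text{if }\mu=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a regular step, both $\Phi^\eps$ and $\Phi$ are the usual unitary evolution.

Any $\Gamma$ yields a channel realizing the single step. The difficulty lies in composition: if the point $(w,0,\Gamma w)$ violates a post-constraint of the past, an earlier channel annihilates the observable. We must choose $\Gamma$ so that this never happens to a propagating observable of any interval.

\subsection{The Memory}

By a \emph{flag} we mean a chain $\mathsf F$ of isotropic subspaces
\[
0=F_0\subset F_1\subset\dots\subset F_{q-1},\qquad\dim F_i=i.
\]
Each $F_i/F_{i-1}$ is a line in $F_{i-1}^\omega/F_{i-1}$. The flags therefore form a manifold of dimension $(2q-1)+(2q-3)+\dots+3=q^2-1$. We say that $\mathsf F$ \emph{tracks} its members $F_i$, and also every Lagrangian subspace containing $F_{q-1}$.

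A step $\Hr$ updates the flag as follows. By Observation~\ref{image}, the subspaces
\[
N=\Hr(F_0)\subset\dots\subset\Hr(F_{q-1})
\]
are isotropic, and their dimensions start at $s$ and grow by at most one at a time. The last has dimension at least $q-1$, since its codimension in its complement $\Hr(F_{q-1}^\omega)$ is at most two. Keep those of dimension less than $q$, without repetitions. For each $i<s$, add the span of the first $i$ coordinate axes of $\lambda$. The result is a flag $\mathsf F'$ with $F'_{q-1}\subset\Hr(F_{q-1})$.

\begin{observation}\label{section}
If $\mathsf F$ tracks $I$, then $\mathsf F'$ tracks $\Hr(I)$. Moreover, there is a matrix $\Gamma$, determined by $\mathsf F$ and $S$, such that the map $g(w,\lambda,0)=(w,0,\Gamma w)$ satisfies
\begin{equation}\label{compat}
g(\Hr(I))\subset I,\qquad g(\Hr(I^\omega))\subset I^\omega
\end{equation}
for every $I$ tracked by $\mathsf F$.
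\end{observation}
\begin{proof}
If $\dim\Hr(I)<q$, then $I$ is not Lagrangian, so it is some $F_i$ and $\Hr(I)$ is a member of $\mathsf F'$. Otherwise $\Hr(I)$ is Lagrangian and contains $\Hr(F_{q-1})\supset F'_{q-1}$. This proves the first claim.

Enumerate the chain $F_0\subset\dots\subset F_{q-1}\subset F_{q-1}^\omega\subset\dots\subset F_0^\omega$ as $E_0\subset\dots\subset E_{2q-1}$. Put $g=0$ on $\Hr(E_0)=N$. For $y'$ in the Euclidean orthogonal complement of $\Hr(E_{i-1})$ in $\Hr(E_i)$, let $gy'$ be the shortest $y\in E_i$ with $(y,y')\in\Hr$. This $y$ is linear in $y'$. We obtain a linear map on $\Hr(\Ps)=N^\omega$ with $(gy',y')\in\Hr$ and $g(\Hr(E_i))\subset E_i$. By \eqref{normal} it has the stated form, and it preserves $\omega$.

It remains to treat a Lagrangian $I$ containing $E=F_{q-1}$. If $\Hr(E)$ is Lagrangian, then $\Hr(I)=\Hr(E)$ and we are done. Otherwise $g$ induces an $\omega$-preserving map of symplectic planes $\Hr(E^\omega)/\Hr(E)\to E^\omega/E$, which must be onto. Let $(y,y')\in\Hr$ with $y\in I$. The difference $gy'-y$ lies in $K\cap E^\omega$. It is thus $\omega$-orthogonal to $E$ and to the range of $g$, which lies in $K^\omega$. Hence it is $\omega$-orthogonal to all of $E^\omega$, that is, it belongs to $E$. We conclude that $gy'\in I$.
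\end{proof}

\subsection{Global Evolution and the Path Integral}

Start from any fixed flag $\mathsf F_0$. At step $n$, compute $\Gamma_n$ and $\mathsf F_n$ from $\mathsf F_{n-1}$ and $S_n$, and use $\Gamma_n$ in \eqref{onestep} and \eqref{exact}.

\begin{theorem}\label{main}
This prescription is a causal rule. For all $m<n$ there are a linear map $g_{nm}:N_{nm}^\omega\to\Ps$ and a quadratic form $Q_{nm}\ge0$ on $N_{nm}^\omega$, both independent of $\eps$, with the following properties.
\begin{enumerate}
\item[(a)] It holds $(g_{nm}y,y)\in\Hr_{nm}$ and $g_{nm}(N_{nm})=0$.
\item[(b)] For $y\in N_{nm}^\omega$,
\begin{equation}\label{global}
\Phi_{nm}(W(y))=W(g_{nm}y),\qquad
\Phi^\eps_{nm}(W(y))=e^{-\eps Q_{nm}(y)}\,W(g_{nm}y).
\end{equation}
\item[(c)] For $y\notin N_{nm}^\omega$, we have $\Phi_{nm}(W(y))=0$ and $\|\Phi_{nm}^\eps(W(y))\|\le e^{-\delta/\eps}$ with some $\delta=\delta(y)>0$.
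\end{enumerate}
In particular, \emph{every} state at slice $m$ is evolved by $\Phi_{nm}$ to a state obeying $N_{nm}$.
\end{theorem}
\begin{proof}
We have $N_{mm}=0$ and $N_{jm}=\Hr_j(N_{j-1,m})$. By Observation~\ref{section} and induction on $j$, the flag $\mathsf F_j$ tracks $N_{jm}$ for all $m\le j$. Thus \eqref{compat} gives
\begin{equation}\label{back}
g_j(N_{jm})\subset N_{j-1,m},\qquad g_j(N_{jm}^\omega)\subset N_{j-1,m}^\omega\qquad(m<j).
\end{equation}

Put $y_n=y$ and proceed backwards. If $y_j=(w_j,\lambda_j,\mu_j)$ in the final coordinates of step $j$, let $y_{j-1}=(w_j,0,\Gamma_jw_j)$ in its initial coordinates. Repeated use of \eqref{onestep} yields
\begin{equation}\label{iterate}
\Phi^\eps_{nm}(W(y))=W(y_m)\exp\Big(-\sum_{j=m+1}^n\Big[\frac{\eps|\lambda_j|^2}{4}+\frac{|\mu_j|^2}{4\eps}\Big]\Big).
\end{equation}
Similarly, $\Phi_{nm}(W(y))$ equals $W(y_m)$ if all $\mu_j$ vanish, and zero otherwise.

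If all $\mu_j$ vanish, the sequence is a solution, so $y\in N_{nm}^\omega$. This proves (c). Conversely, suppose that $y_j\in N_{jm}^\omega$ for some $j>m$. Then $y_j$ is in the range of $\Hr_j$, so $\mu_j=0$, and $y_{j-1}=g_jy_j\in N_{j-1,m}^\omega$ by \eqref{back}. Hence all $\mu_j$ vanish when $y\in N_{nm}^\omega$. We get (b) with $g_{nm}y=y_m$ and $Q_{nm}=\frac14\sum_j|\lambda_j|^2$. The first inclusion in \eqref{back} completes (a).

Finally, let $(z,y)\in\Hr_{nm}$. Then $z\in K_{nm}^\omega$ and $z-g_{nm}y\in K_{nm}$. Observation~\ref{dirac} now gives \eqref{realize}.
\end{proof}

Let us express the evolution in the original variables. For $d=(d_a,d_b)$, the operator $W(d)$ sends $\psi(a)$ to $e^{id_b\cdot a}\psi(a-d_a)$, up to a constant phase. Inserting this in \eqref{kraus}, we find the kernel
\begin{equation}\label{kernel}
\U_\iota(x',x)=(2\pi)^{-q/2}(\det\Sigma)^{1/2}\,\ell(V_2^Tx')\,e^{iS(x,x')-i\iota\cdot c(x,x')},
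\end{equation}
up to a phase depending only on $\iota$, where
\begin{equation}
c(x,x')=U_2^Tx+\Gamma\begin{pmatrix}\Sigma V_1^Tx'\\-U_1^Tx\end{pmatrix}.
\end{equation}
At $\iota=0$, this is exactly the regularized propagator of \cite{K2}.

In the evolution of a density matrix with Schwartz kernel $\rho_0$, the integrals over $\iota$ produce delta functions:
\begin{equation}\label{path}
\begin{aligned}
\rho_t(x_t,\tilde x_t)=\int&\prod_{n=0}^{t-1}dx_n\,d\tilde x_n\;\rho_0(x_0,\tilde x_0)\,e^{iS_{0t}(x)-iS_{0t}(\tilde x)}\\
&\times\prod_{n=1}^t\frac{\det\Sigma_n}{(2\pi)^{r_n}}\,\ell(\lambda_n)\,\ell(\tilde\lambda_n)\,\delta^{s_n}(c_n-\tilde c_n).
\end{aligned}
\end{equation}
Here $S_{0t}=\sum_nS_n$, $\lambda_n=V_{2,n}^Tx_n$ and $c_n=c_n(x_{n-1},x_n)$. Tildes mark the second path, and the integrals are performed slice by slice. The result has unit trace for every $\eps>0$.

\subsection{Discussion}

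Theorem~\ref{main} can also be read entirely within $L^2(\R^q)$. Choose a complement $D$ of $N_{nm}$ in $N_{nm}^\omega$. Both $D$ and $g_{nm}D$ are symplectic subspaces, so each defines a tensor factor of the Hilbert space, and $g_{nm}$ identifies the two factors unitarily. By \eqref{global}, for any initial density matrix, the final reduced state on $D$ is the unitary image of the initial reduced state on $g_{nm}D$, displaced by Gaussian noise of covariance $O(\eps)$. Displacements act continuously in trace norm, so this reduced state converges in trace norm as $\eps\to0$.

There is no conflict with the interval dependence found in \cite{H1,H2,K2}. Which observables propagate does depend on the interval, but the channels do not. If a later pre-constraint is violated by the initial state, the state is not rejected. Instead, the degrees of freedom concerned are discarded at the step where that constraint appears. Predictions for such states can depend on the choices made in constructing $\Gamma_n$. For states obeying $K_{nm}$, all causal rules agree by \eqref{realize}.

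\section{The Necessity of Memory}

One might hope that a more elaborate channel could dispense with the flag, for instance by inferring the past from the incoming state. We now exclude this.

Fix an arbitrary causal rule. In the manner of automata theory \cite{Nerode}, call two histories \emph{equivalent} if, whenever the same steps are appended to both, the rule assigns the same channels to those steps. The equivalence classes are the \emph{memory states}. Appending fixed steps sends a memory state into a single memory state. A subspace \emph{occurs} in a memory state if it equals $N_{nm}$ for some history $(S_1,\dots,S_n)$ in that state and some $m\le n$.

We shall probe the memory with the relations
\begin{equation}
\Pi_k=\{(y,y+\tau k)\mid \omega(y,k)=0,\ \tau\in\R\},\qquad k\ne0.
\end{equation}

\begin{observation}\label{probe}
Each $\Pi_k$ is the relation of a finite sequence of steps.
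\end{observation}
\begin{proof}
By \eqref{normal}, $\Pi_k$ differs from any step with $s=1$ by symplectic maps applied before and after it. Regular steps produce exactly the symplectic matrices with an invertible upper right block. These form an open dense subset $\Omega$ of the symplectic group. For any symplectic $M$, the sets $\Omega$ and $M\Omega^{-1}$ therefore meet, so $M$ is a composite of two regular steps.
\end{proof}

\begin{theorem}\label{memory}
For every causal rule, at most countably many subspaces of dimension less than $q$ occur in any one memory state.
\end{theorem}
\begin{proof}
We prove the following by induction on $j\ge1$. For every memory state and every isotropic $I$ with $\dim I+j<q$, only countably many $N\supset I$ of dimension $\dim I+j$ occur. The theorem is the case $I=0$.

Fix a countable dense set $\mathcal K\subset I^\omega$. For each $N$ in question, $N^\omega$ is a proper subspace of $I^\omega$, and
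\begin{equation}\label{room}
\dim I^\omega/N=2(q-\dim I)-j\ge j+2 .
\end{equation}

\emph{The case $j=1$.} Fix a nonzero $k\in\mathcal K$ and consider only those $N$ with $k\notin N^\omega$. Each of them is $I+\R\nu$ with $\omega(\nu,k)=1$. Append a fixed sequence of steps with relation $\Pi_k$, and let $\Phi$ be the composite of their channels. It is the same for all histories in the memory state.

Fix $y\in(I+\R k)^\omega$ and put $A=\Phi(W(y))$. Like every element of $\A$, it lies in the closed span of the operators $W(z)$ with $z$ in some countable set $\mathcal Z$. Note that $\mathcal Z$ does not depend on $N$.

Now let $N=N_{nm}$ for a history in the memory state. The point
\[
y_N=y-\omega(\nu,y)\,k
\]
lies in $N^\omega$, and $(y_N,y)\in\Pi_k$. Choose $y_m$ with $(y_m,y_N)\in\Hr_{nm}$. The kernel $\R k$ of $\Pi_k$ meets the range $N^\omega$ of $\Hr_{nm}$ only in zero, so the appended steps do not enlarge $K_{nm}$. Applying \eqref{realize} to the extended interval and to $[m,n]$, we get
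\[
\rho\big(\Phi_{nm}(A)\big)=\rho\big(W(y_m)\big)=\rho\big(\Phi_{nm}(W(y_N))\big)
\]
for all $\rho$ obeying $K_{nm}$. The states $\rho\circ\Phi_{nm}$ exhaust the states obeying $N$. Hence $A-W(y_N)$ has zero expectation in all of the latter.

Let $\xi$ be the GNS vector of $\rho_N$. Both $\xi$ and $W(y_N)\xi$ are fixed by the operators $W(z)$ with $z\in N$, so every unit vector in their span defines a state obeying $N$. Polarization gives
\begin{equation}
\rho_N\big(W(y_N)^*A\big)=1 .
\end{equation}
But $\rho_N(W(y_N)^*W(z))=0$ unless $z\in y_N+N$. Therefore some $z\in\mathcal Z$ satisfies
\[
z\equiv y-\omega(\nu,y)\,k+\tau\nu\pmod I
\]
with $\tau\in\R$. Pairing with $k$ and $y$ gives $\omega(z,k)=\tau$ and $\omega(z,y)=\tau\,\omega(\nu,y)$. If $\tau\ne0$, these equations determine $\omega(\nu,y)$ from $z$. If $\tau=0$, the congruence itself does so, because $k\notin I$.

Thus $\omega(\nu,y)$ takes only countably many values as $N$ varies. Letting $y$ run through a basis of $(I+\R k)^\omega$, we find that $N+\R k$ takes only countably many values. By \eqref{room}, for each $N$ there are $k_1,k_2\in\mathcal K\setminus N^\omega$ independent modulo $N$. Then $N=(N+\R k_1)\cap(N+\R k_2)$, which leaves countably many possibilities.

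\emph{The case $j\ge2$.} For $k\in\mathcal K\setminus N^\omega$, put
\[
N^k=\Pi_k(N)=N\cap(\R k)^\omega+\R k .
\]
This subspace contains the isotropic subspace $I+\R k$ with codimension $j-1$. It occurs in the memory state reached after appending $\Pi_k$. By the induction hypothesis, it takes only countably many values for each $k$.

Given $N$, choose $k_1,\dots,k_4\in\mathcal K$ with two properties. They are independent modulo $N$, and each of the pairs $k_1,k_2$ and $k_3,k_4$ defines two independent functionals $\omega(\cdot,k_i)$ on $N$. By \eqref{room} and $j\ge2$, these conditions are open and dense in $(I^\omega)^4$, so the choice is possible. Then $N^{k_1}+N^{k_2}=N+\R k_1+\R k_2$, and likewise for the other pair. Hence
\[
N=(N^{k_1}+N^{k_2})\cap(N^{k_3}+N^{k_4}),
\]
which again leaves countably many possibilities.
\end{proof}

\begin{corollary}\label{dimension}
Let $q\ge2$.
\begin{enumerate}
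\item[(a)] There is no causal rule in which $\Phi_n$ depends only on $n$ and on a bounded number of latest actions.
\item[(b)] There is a continuous family of histories, parametrized by a closed ball $B$ of dimension $q^2-1$, with the following property. If a continuous map $B\to\R^d$ determines the memory state of some causal rule on this family, then $d\ge q^2-1$. The rule of Theorem~\ref{main} attains $d=q^2-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the steps $S_i=\sum_{j\ne i}x_jx'_j$ for $i=1,\dots,q-1$, where $j$ labels components. Step $i$ interrupts the $i$-th degree of freedom and rotates the others. The subspaces $N_{q-1,m}$ therefore have dimensions $q-1-m$ and form a flag.

Append a variable regular step $M\in\Omega$, followed by any number of fixed regular steps. The symplectic group acts transitively on flags, so its orbit map has continuous local sections. Since $\Omega$ is open, we obtain histories $h(\mathsf F)$ depending continuously on $\mathsf F$ in a closed ball $B$ of the flag manifold, such that the subspaces $N_{nm}$ of $h(\mathsf F)$ are the members of $\mathsf F$. By Theorem~\ref{memory}, a memory state contains only countably many of these histories.

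A rule as in (a) would make all of them equivalent once enough fixed steps are appended, which is a contradiction.

In (b), the map has countable, hence zero-dimensional, fibres. A continuous map from a compact metric space to $\R^d$ with zero-dimensional fibres can exist only if the space has dimension at most $d$ \cite[Theorem VI~7]{HW}. This gives the bound. The flag of section 4 tracks all the $N_{nm}$, so after $h(\mathsf F)$ it equals $\mathsf F$. A chart of $B$ then attains the bound.
\end{proof}

\section{The Limit of the Non-Unitary Model}

By \eqref{kernel}, the functionally regularized model of \cite{K2} keeps only the outcome $\iota=0$ at each step. Its one-step map $\U_0$ does not involve $\Gamma$ and preserves Schwartz functions. Let $\U^\eps_{t0}$ be the product of these maps for the steps $1,\dots,t$.

There are $\sigma=\sum_ns_n$ free parameters in total. We split them as
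\begin{equation}
\sigma=\sigma_{\mathrm g}+\sigma_{\mathrm f}+\dim K_{t0},
\end{equation}
where $\sigma_{\mathrm g}$ is the dimension of the space of solutions with $y_0=y_t=0$. This counts internal gauge modes, and is known as the excess of the chain of relations \cite{LW}. The number $\sigma_{\mathrm f}$ counts the parameters fixed by later pre-constraints. For a Schwartz function $\varphi$, we write $\chi_\varphi(y)=\langle\varphi,W(y)\varphi\rangle$, which is again a Schwartz function.

\begin{theorem}\label{limit}
There is a constant $C>0$, depending only on the actions, such that for all Schwartz $\varphi$ and all $(y_0,y_t)\in\Hr_{t0}$,
\begin{equation}\label{asym}
\lim_{\eps\to0}\eps^{(\sigma_{\mathrm g}-\sigma_{\mathrm f})/2}\,\big\langle\U^\eps_{t0}\varphi,W(y_t)\,\U^\eps_{t0}\varphi\big\rangle=C\int_{K_{t0}}\chi_\varphi(y_0+k)\,dk .
\end{equation}
For $y_t\notin N_{t0}^\omega$, the limit is zero.
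\end{theorem}
\begin{proof}
For one step, put $\varphi_\iota=(T\varphi)(\cdot,\iota)$. Then $\chi_\varphi(w,0,\kappa)$ is the Fourier transform in $\iota$ of $\langle\varphi_\iota,W(w)\varphi_\iota\rangle$. Inverting it at $\iota=0$ gives
\[
\chi_{\U_0\varphi}(w,\lambda,\mu)=(2\pi)^{-s}e^{-\eps|\lambda|^2/4-|\mu|^2/(4\eps)}\int\chi_\varphi(w,0,\kappa)\,d\kappa .
\]
Starting from $y_t$, define $y_{j-1}=(w_j,0,\kappa_j)$ from $y_j=(w_j,\lambda_j,\mu_j)$, now with arbitrary $\kappa_j$. Collect the variables of all steps into $\kappa,\lambda,\mu\in\R^\sigma$. Iteration yields
\begin{equation}\label{positive}
\chi_{\U^\eps_{t0}\varphi}(y_t)=(2\pi)^{-\sigma}\int_{\R^\sigma}\chi_\varphi(y_0)\,e^{-\eps|\lambda|^2/4-|\mu|^2/(4\eps)}\,d\kappa .
\end{equation}
Here $y_0,\lambda,\mu$ are affine functions of $\kappa$. We denote their linear parts, obtained for $y_t=0$, by $\mathsf y,\mathsf l,\mathsf m$. The solutions ending in $y_t$ correspond bijectively to the zeros of $\mu$.

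The map $(\mathsf y,\mathsf l,\mathsf m)$ is injective. Indeed, $y_{j-1}=0$ gives $w_j=0$ and $\kappa_j=0$, and then $\lambda_j=\mu_j=0$ gives $y_j=0$. For fixed $y_t$ and $\eps\le1$ we therefore have
\begin{equation}\label{bound}
|\chi_\varphi(y_0)|\,e^{-\eps(|\lambda|^2+|\mu|^2)/4}\le C'\eps^{-(\sigma+1)/2}(1+|\kappa|)^{-\sigma-1}.
\end{equation}
In particular, \eqref{positive} converges absolutely.

If $y_t\notin N_{t0}^\omega$, the affine function $\mu$ has no zero, so $|\mu|\ge\delta>0$. For $\eps\le\frac12$ we then have $|\mu|^2/(4\eps)\ge\delta^2/(8\eps)+\eps|\mu|^2/4$. By \eqref{bound}, the integral vanishes faster than any power of $\eps$.

Now let $\kappa^*$ describe a solution ending in $y_t$, with initial point $y_0^*$ and free parameters $\lambda^*$. Decompose $\R^\sigma=X_{\mathrm g}\oplus X\oplus X_{\mathrm f}$ so that
\[
X_{\mathrm g}=\ker\mathsf m\cap\ker\mathsf y,\qquad X_{\mathrm g}\oplus X=\ker\mathsf m .
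\]
Then $\mathsf y$ maps $X$ isomorphically onto $K_{t0}$, and the other two summands have dimensions $\sigma_{\mathrm g}$ and $\sigma_{\mathrm f}$. Moreover, $\mathsf l$ is injective on $X_{\mathrm g}$ and $\mathsf m$ is injective on $X_{\mathrm f}$. Substitute
\[
\kappa=\kappa^*+\eps^{-1/2}u+v+\eps^{1/2}z,\qquad(u,v,z)\in X_{\mathrm g}\times X\times X_{\mathrm f}.
\]
The Jacobian is a constant multiple of $\eps^{(\sigma_{\mathrm f}-\sigma_{\mathrm g})/2}$, and the integrand becomes
\[
\chi_\varphi\big(y_0^*+\mathsf yv+\eps^{1/2}\mathsf yz\big)\;e^{-|\mathsf lu+h|^2/4}\;e^{-|\mathsf mz|^2/4},
\qquad h=\eps^{1/2}(\lambda^*+\mathsf lv)+\eps\,\mathsf lz .
\]
The Gaussian integral over $u$ is bounded by its value at $h=0$ and tends to that value as $\eps\to0$. The first factor is bounded by $C''(1+|v|)^{-\sigma-1}(1+|z|)^{\sigma+1}$, uniformly in $\eps\le1$. Dominated convergence in $(v,z)$ proves \eqref{asym}.
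\end{proof}

Let $C_\varphi=\int_{K_{t0}}\chi_\varphi(k)\,dk$. This is the squared norm of $\varphi$ in the group-averaged inner product, the construction behind the physical Hilbert spaces of \cite{H1}. It is non-negative by \eqref{asym}. Suppose that it is nonzero. Then
\begin{equation}\label{norm}
\|\U^\eps_{t0}\varphi\|^2\sim C\,C_\varphi\,\eps^{(\sigma_{\mathrm f}-\sigma_{\mathrm g})/2},
\end{equation}
and the renormalized final states converge on all of $\A$ to a state obeying $N_{t0}$. By Theorem~\ref{main} and Observation~\ref{dirac}, this limit is $\rho_\varphi\circ\Phi_{t0}$, where $\rho_\varphi$ is the state obeying $K_{t0}$ with
\begin{equation}
\rho_\varphi(W(y))=C_\varphi^{-1}\int_{K_{t0}}\chi_\varphi(y+k)\,dk,\qquad y\in K_{t0}^\omega .
\end{equation}

The limiting predictions of the non-unitary model are thus contained in the causal one. They result from first conditioning the initial state on all future pre-constraints, so renormalization brings back the dependence on the interval.

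Formula \eqref{norm} also corrects the statement in \cite{K2} that norms do not increase. For $q=1$ and $S_1=S_2=0$ we have $\sigma_{\mathrm g}=1$ and $\sigma_{\mathrm f}=0$, so the squared norm diverges as $\eps^{-1/2}$.

\section{Massless Scalar Field on a 2D Spacetime Lattice}

Let us join two of the one-step lattices from section 6 of \cite{K2}. A single vertex expands into a ring of three vertices, which then collapses to a single vertex. With virtual vertices added, $q=3$ and $s_1=s_2=2$. We keep the edge weights of \cite{K2}, except that one timelike edge of the first step has weight $\theta-2$ instead of $-2$, where $|\theta|<1$.

Denote the field values by $\phi_0$, $x=(x_1,x_2,x_3)$ and $\phi_2$. The actions are
\begin{equation}
\begin{aligned}
S_1&=-\sum_i(x_i-\phi_0)^2+\frac\theta2(x_1-\phi_0)^2+\frac14\sum_{i<j}(x_i-x_j)^2,\\
S_2&=-\sum_i(x_i-\phi_2)^2+\frac14\sum_{i<j}(x_i-x_j)^2 .
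\end{aligned}
\end{equation}
The equations of motion on the ring have the unique solution
\[
x=\phi_0\mathbf 1-\eta\,(1,1-\theta,1-\theta),\qquad \eta=\frac{2(\phi_0-\phi_2)}{4-3\theta},
\]
where $\mathbf 1=(1,1,1)$. The initial and final momenta both equal $\varpi=(6-5\theta)\eta$. Consequently,
\begin{equation}\label{free}
\phi_2=\phi_0-\frac{4-3\theta}{2(6-5\theta)}\,\varpi,\qquad x_1-x_2=-\frac{\theta\,\varpi}{6-5\theta},\qquad x_2=x_3 .
\end{equation}
One degree of freedom propagates like a free particle. The pre-constraints of the whole interval concern only the virtual vertices, so $\dim K_{20}=2$, $\sigma_{\mathrm g}=0$ and $\sigma_{\mathrm f}=2$. By \eqref{norm}, the squared norm in the non-unitary model vanishes like $\eps$.

In the second step, $\kappa$ is, up to sign, the component of $x$ orthogonal to $\mathbf 1$. The last two equations of \eqref{free} therefore prescribe the matrix $\Gamma_2$. By Theorem~\ref{main}, the resulting channel conserves probability and transports the field at the single vertex unitarily, according to the first equation of \eqref{free}. At finite $\eps$ it adds noise of covariance $O(\eps)$. Note that $\Gamma_2$ depends on $\theta$, although $S_2$ does not.

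Suppose instead that the second step ignores $\theta$ and uses $\Gamma_2=0$, which is correct for $\theta=0$. The final point $(\phi_2,\varpi)$ is then sent back to $x=(\phi_2+\varpi/6)\mathbf 1$, $p=(\varpi/3)\mathbf 1$. In the first step, the columns of $V_2$ span the orthogonal complement of $(\theta-2,-2,-2)$. Hence $\mu_1=(\varpi/3)V_2^T\mathbf 1$ and
\[
|\mu_1|^2=\frac{2\theta^2\varpi^2}{9(\theta^2-4\theta+12)} .
\]
By \eqref{iterate}, which holds for any choice of the $\Gamma_j$, the final field value acquires additional Gaussian noise of variance
\begin{equation}
\frac{\theta^2}{9\eps\,(\theta^2-4\theta+12)} .
\end{equation}
For every $\theta\ne0$ this diverges as $\eps\to0$, and only the momentum survives. The memory of the first step is therefore needed already on this small lattice.

\section{Conclusion}

For discrete systems with quadratic actions, causality and conservation of probability are compatible with unitary propagation of the physical degrees of freedom on every interval. The evolution is obtained by completing the propagator of \cite{K2} with the branches in which the pre-constraint is violated, and correcting each branch by a displacement. It has the path integral \eqref{path} and needs no renormalization. Its cost is a dependence on the past through $q^2-1$ real parameters, and we have shown that this cost cannot be lowered. We have also established the limit of the non-unitary path integral for any number of steps.

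The scope of these results is limited in three ways. First, causality refers to the order of time-slices; we do not claim that the correction $\Gamma_n$ is local in space. Second, exact post-constraints require ideal states, so on $L^2(\R^q)$ the unitary model is reproduced only up to noise of order $\eps$. The memory bound concerns exact rules, and an approximate version remains open. Third, the construction relies on linear equations of motion. It covers free lattice fields and linearized discrete gravity, while interacting systems will require further ideas.

\end{document}
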